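\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathbb L}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\uu}{\mathfrak u}
\newcommand{\ttt}{\mathfrak t}
\newcommand{\xx}{\mathfrak x}
\newcommand{\ff}{\mathfrak f}
\newcommand{\nn}{\mathfrak n}
\newcommand{\mm}{\mathfrak m}
\newcommand{\NN}{\mathcal N}
\newcommand{\Aa}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\sha}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\To}{\longrightarrow}

\begin{document}
\title[Tsunogai's derivations and string integrals]{Tsunogai's derivations and the generating series of one-loop string integrals}
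\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The differential equations of genus one string integrals with $n$ punctures involve a sequence of $(n-1)!\times(n-1)!$ matrices of differential operators. Mafra and Schlotterer, and Gerken, Kleinschmidt and Schlotterer, conjectured that these satisfy every relation which holds between Tsunogai's derivations $\eps_0,\eps_4,\eps_6,\ldots$ of the free Lie algebra on two generators. We prove this for all $n$, for both open and closed strings. We also prove a sharp converse: the operators satisfy no further relation of degree $d$ if and only if $n\geq d+1$.
\end{abstract}
\maketitle

\section{Introduction}

This paper compares two sequences of operators attached to the Eisenstein series for $\mathrm{SL}_2(\mathbb Z)$. One acts on the fundamental Lie algebra of a punctured elliptic curve, and the other on generating series of integrals from string theory. We show that they generate the same Lie algebra.

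\subsection{Derivations}
Let $\LL(a,b)$ be the free Lie algebra over $\Q$ on two generators. For every even $k\geq0$ there is a unique derivation $\eps_k$ which raises the degree in $b$ by one and satisfies
\begin{equation}\label{epsdef}
\eps_k(a)=\ad(a)^k b\ ,\qquad \eps_k([a,b])=0\ .
\end{equation}
These go back to Tsunogai \cite{Ts}. The derivation $\eps_2$ is inner and central, and we omit it: throughout, $k\in\{0,4,6,8,\ldots\}$. Let $\uu$ be the Lie algebra generated by the $\eps_k$, and $U$ its universal enveloping algebra. Giving each $\eps_k$ degree one defines gradings $\uu=\bigoplus\uu_d$ and $U=\bigoplus U_d$.

The Lie algebra $\uu$ is far from free. Besides $\ad(\eps_0)^{k-1}\eps_k=0$, there are relations associated to cusp forms, discovered by Pollack \cite{Po} and studied in \cite{BS,HM}. The first in degrees two and three are $[\eps_{10},\eps_4]=3[\eps_8,\eps_6]$ and
\begin{multline}\label{pollack}
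80[\eps_{12},[\eps_4,\eps_0]]+16[\eps_4,[\eps_{12},\eps_0]]-250[\eps_{10},[\eps_6,\eps_0]]-125[\eps_6,[\eps_{10},\eps_0]]\\
+280[\eps_8,[\eps_8,\eps_0]]-462[\eps_4,[\eps_4,\eps_8]]-1725[\eps_6,[\eps_6,\eps_4]]=0\ .
\end{multline}
Such relations decide which iterated integrals of Eisenstein series occur in elliptic multiple zeta values \cite{BMS,LMS}.

\subsection{String integrals}
Mafra and Schlotterer \cite{MS1,MS2} assembled the one-loop open string integrals with $n$ punctures into generating series
$$Z(1,2,\ldots,n)=\int \prod_{j=2}^n\Omega(z_{j-1}-z_j,\ \eta_j+\cdots+\eta_n)\ \exp\Big(\sum_{i<j}s_{ij}\,\mathcal G(z_i-z_j)\Big)\,dz_2\cdots dz_n\ .$$
Here $\Omega$ is the Kronecker series of an elliptic curve with modulus $\tau$, $\mathcal G$ is a Green function, the $s_{ij}=s_{ji}$ are independent Mandelstam variables, and the $\eta_j$ are formal variables. Permuting $2,\ldots,n$ gives a vector $Z$ with $(n-1)!$ entries. It satisfies
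\begin{equation}\label{ode}
2\pi i\,\partial_\tau Z=\sum_k(1-k)\,G_k(\tau)\,r_n(\eps_k)\,Z\ ,
\end{equation}
where $G_k$ is the Eisenstein series of weight $k$ and $G_0=-1$. The $r_n(\eps_k)$ are explicit matrices of differential operators in the $\eta_j$, which we recall in \S\ref{sectoperators}. For $n=2$ they are
$$r_2(\eps_0)=s_{12}\Big(\frac1{\eta_2^2}-\frac12\,\partial_{\eta_2}^2+2\zeta(2)\Big)\ ,\qquad r_2(\eps_k)=s_{12}\,\eta_2^{k-2}\quad(k\geq4)\ .$$
Gerken, Kleinschmidt and Schlotterer \cite{GKS1,GKS2} found the closed string counterpart, whose expansion consists of modular graph forms. Only the operator attached to $\eps_0$ changes.

The notation $r_n(\eps_k)$ expresses a conjecture made in these papers, namely that the operators form a representation of $\uu$. It enters the count of modular graph forms in \cite{GKS2}. The evidence is a large number of commutators computed for $n\leq5$; see the discussion in \cite{DKS}. Our first result proves the conjecture.

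\begin{thm}\label{thmrep}
For every $n\geq2$, the map $\eps_k\mapsto r_n(\eps_k)$ extends to a representation of $\uu$. This holds for the open and the closed string operators, and for all values of the $s_{ij}$.
\end{thm}

\subsection{The converse}
Theorem \ref{thmrep} leaves open the possibility that the string operators satisfy additional relations. For each fixed $n$ they do. We determine the degree in which this first happens.

\begin{thm}\label{thmfaithful}
Let $d\geq1$, and let the $s_{ij}$ be independent variables. The representation $r_n$, in its open or closed string version, is injective on $U_d$ if and only if $n\geq d+1$.
\end{thm}

In particular, a Lie polynomial of degree $d$ in the $\eps_k$ vanishes on $\LL(a,b)$ if and only if it vanishes in $r_{d+1}$. For example, $(\ref{pollack})$ holds for all $n$, and four punctures suffice to detect every non-zero element of degree three. It follows that the solution operator of $(\ref{ode})$ involves only those iterated Eisenstein integrals which are allowed by $\uu$, and that it involves all those of length $d$ precisely when $n\geq d+1$ (corollary \ref{coriter}).

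\subsection{Further remarks}

\subsubsection{Method}
The proofs are algebraic, and use no list of relations in $\uu$. We identify $r_n$ with a subrepresentation of the top homology of the elliptic braid Lie algebra, with coefficients in a Heisenberg module. It is essential to take \emph{rational} functions of the $\eta_j$ as coefficients. Once poles are allowed, every chain built out of spanning trees can be completed to a cycle in a canonical way, and the action of $\eps_k$ on the first correction term is the string operator. For theorem \ref{thmfaithful} we specialise the $s_{ij}$ and recover from $r_{d+1}(D)$ the commutative power series which encodes a derivation $D\in\uu_d$. This encoding is that of Ecalle \cite{Ec} and Brown \cite[\S4]{Br}.

\subsubsection{Earlier work}
The action of the $\eps_k$ on elliptic braid Lie algebras is due to Calaque, Enriquez and Etingof \cite{CEE} and Enriquez \cite{En}. We claim no novelty for \S\ref{sectder}. The relation between string integrals and elliptic KZB equations was studied in \cite{BKS,KR}. The use of trees to describe twisted cohomology and its Gauss--Manin connection goes back to Schechtman and Varchenko \cite{SV}, and to Levin and Varchenko \cite{LV} in genus one. Theorem \ref{thmfaithful} is analogous to Moriyama's theorem \cite{Mo} that the homology of configuration spaces of a surface detects the Johnson filtration.

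\section{Reminders on trees and the string operators}

\subsection{Functions on trees}\label{secttrees}
By a \emph{tree} we mean a spanning tree on $\{1,\ldots,n\}$ with directed edges. Let $V_n$ be the space of $\Q$-valued functions $Z$ on trees which change sign when one arrow is reversed, and satisfy the Arnold relation
\begin{equation}\label{arnold}
Z(\Phi,\,i\!\to\! j,\,j\!\to\! l)+Z(\Phi,\,j\!\to\! l,\,l\!\to\! i)+Z(\Phi,\,l\!\to\! i,\,i\!\to\! j)=0\ .
\end{equation}
Here $\Phi$ is any forest with three components, containing $i$, $j$ and $l$ respectively. An ordering $w=w_1\cdots w_n$ of the vertices defines a path $w_1\to\cdots\to w_n$, and we write $Z(w)$ for the value on it.

We use the following standard facts \cite{SW,Re}. The map $Z\mapsto\sum Z(w)w$ identifies $V_n$ with the multilinear part of the free Lie algebra on $n$ letters. The $(n-1)!$ values $Z(1w)$, for $w$ an ordering of $2,\ldots,n$, are coordinates on $V_n$. For any tree $\Gamma$,
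\begin{equation}\label{linext}
Z(\Gamma)=\sum_w Z(w)\ ,
\end{equation}
where $w$ ranges over the orderings compatible with the arrows of $\Gamma$.

\subsection{Cutting an edge}
From now on $S$ denotes a non-empty subset of $\{2,\ldots,n\}$, and $S^c$ its complement in $\{1,\ldots,n\}$.

\begin{defn}
Suppose that a tree $\Gamma$ consists of a forest $\Phi$ with components $S^c$ and $S$, together with an edge directed from $S^c$ to $S$. Set
$$(T_SZ)(\Gamma)=\sum_{p\in S^c,\ q\in S}s_{pq}\,Z(\Phi,\,p\!\to\! q)\ .$$
If the edge has the opposite direction, change the sign. If no edge of $\Gamma$ separates $S$ from $S^c$ in this way, set $(T_SZ)(\Gamma)=0$.
\end{defn}

\begin{lem}
The operator $T_S$ preserves $V_n\otimes\Q[s_{ij}]$.
\end{lem}
\begin{proof}
Only $(\ref{arnold})$ needs checking. Suppose that an edge of $\Phi$ separates $S$ from $S^c$ in one of the three trees. Then it does so in all three, and replacing it by an edge $p\to q$ gives another instance of $(\ref{arnold})$. Otherwise all three values vanish, unless $S$ or $S^c$ is a component of $\Phi$, say that of $l$. In that case the second value is zero and the other two cancel.
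\end{proof}

\subsection{The operators}\label{sectoperators}
Write $\eta_S=\sum_{j\in S}\eta_j$ and $\eta_1=-\eta_2-\cdots-\eta_n$. Put $\partial_j=\partial/\partial\eta_j$ for $j\geq2$ and $\partial_1=0$, and let
$$L=\frac12\sum_{i<j}s_{ij}(\partial_i-\partial_j)^2\ .$$
To treat open and closed strings together, introduce further variables $c,\lambda_2,\ldots,\lambda_n$. Set $\lambda_1=-\lambda_2-\cdots-\lambda_n$ and
$$\NN=\Q(\eta_2,\ldots,\eta_n)[s_{ij},\lambda_j,c]\ ,\qquad E=-L+\sum_{j\geq2}\lambda_j\partial_j+c\ .$$

\begin{defn}
Define operators on $V_n\otimes\NN$ by
\begin{equation}\label{rdef}
r_n(\eps_k)=\sum_S\eta_S^{k-2}\,T_S+\delta_{k,0}\,E\ .
\end{equation}
The open string operators are given by $\lambda_j=0$ and $c=2\zeta(2)\sum_{i<j}s_{ij}$. The closed string operators are given by $\lambda_j=-2\pi i\,\bar\eta_j$ and $c=0$, where the $\bar\eta_j$ are new variables.
\end{defn}

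To compare with \cite{MS2,GKS1,GKS2}, evaluate on a path $uv$, where $u=u_1\cdots u_p$ begins with $1$ and $v=v_1\cdots v_q$ is an ordering of $S$. In the tree formed by $u$, $v$ and the edge $u_i\to v_j$, reverse the arrows after $u_i$ and before $v_j$. By $(\ref{linext})$, $(T_SZ)(uv)$ equals
$$\sum_{i,j}(-1)^{p-i+j-1}s_{u_iv_j}\,Z\big((u_1\cdots u_{i-1}\sha u_p\cdots u_{i+1})\,u_i\,v_j\,(v_{j-1}\cdots v_1\sha v_{j+1}\cdots v_q)\big)\ .$$
This is the `$S$-map' $Z(S[u,v])$ of those papers. The right-hand side of $(\ref{ode})$ is then $\big(L-2\zeta(2)\sum s_{ij}-\sum_S\wp(\eta_S)T_S\big)Z$, where $\wp$ is the Weierstrass function, which is the form in which it is written there.

\begin{example}
For $n=3$, in the coordinates $Z(123)$, $Z(132)$,
$$T_{\{2,3\}}=\begin{pmatrix}s_{12}&-s_{13}\\-s_{12}&s_{13}\end{pmatrix},\quad
T_{\{2\}}=\begin{pmatrix}0&0\\s_{12}&s_{12}+s_{23}\end{pmatrix},\quad
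T_{\{3\}}=\begin{pmatrix}s_{13}+s_{23}&s_{13}\\0&0\end{pmatrix}.$$
\end{example}

\section{The elliptic braid Lie algebra}

\subsection{Background}
Let $\ttt=\bar{\ttt}_{1,n}$ be the Lie algebra with generators $x_i,y_i$ and $t_{ij}=t_{ji}$, for $i\neq j$ in $\{1,\ldots,n\}$, and relations
$$\sum_i x_i=\sum_i y_i=0,\quad [x_i,x_j]=[y_i,y_j]=0,\quad [x_i,y_j]=t_{ij},\quad [x_l,t_{ij}]=[y_l,t_{ij}]=0$$
for distinct $i,j,l$. It is graded by \emph{weight}, with $x_i$ and $y_i$ in weight one. The relations imply that $t_{ij}$ commutes with $x_i+x_j$, with $t_{il}+t_{jl}$, and with $t_{lm}$ for $\{l,m\}$ disjoint from $\{i,j\}$. In particular
\begin{equation}\label{fourT}
[t_{ij},t_{jl}]=[t_{jl},t_{li}]=[t_{li},t_{ij}]\ .
\end{equation}
For a proper non-empty subset $A\subset\{1,\ldots,n\}$, let $x_A=\sum_{i\in A}x_i$ and $y_A=\sum_{i\in A}y_i$. Then $x_A$ commutes with $t_{ij}$ unless exactly one of $i,j$ lies in $A$, and
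\begin{equation}\label{sigma}
[x_A,y_A]=-\sigma_A\ ,\qquad\text{where}\quad \sigma_A=\sum_{i\in A,\ j\notin A}t_{ij}\ .
\end{equation}

We quote two results. Let $\ff_i$ be the kernel of the surjection $\bar\ttt_{1,n}\to\bar\ttt_{1,n-1}$ which forgets the index $i$, where $\bar\ttt_{1,1}=0$.

\begin{thm}[\cite{Be,NTU}]\label{thmfibre}
The Lie algebra $\ff_i$ is free on $x_i$, $y_i$ and any $n-2$ of the elements $t_{ij}$, $j\neq i$.
\end{thm}

Thus $\ttt$ is an iterated extension of $n-1$ free Lie algebras. By the Hochschild--Serre spectral sequence,
\begin{equation}\label{cd}
H_n(\ttt;M)=0\qquad\text{for every $\ttt$-module $M$}.
\end{equation}

For even $k\geq4$ put $F_{ij}=\ad(x_i)^{k-2}t_{ij}$. It is symmetric in $i$ and $j$.

\begin{thm}[{\cite[\S3]{CEE}}]\label{thmCEE}
For even $k\geq4$ there is a derivation $\delta$ of $\ttt$, which raises the weight by $k$, such that $\delta(x_i)=0$, $\delta(t_{ij})=[t_{ij},F_{ij}]$ and $\delta(y_i)\in\ff_i$.
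\end{thm}

\subsection{Derivations}\label{sectder}
The following is essentially contained in \cite{CEE,En}. We prove it in the normalisation that we need.

\begin{prop}\label{propaction}
The Lie algebra $\uu$ acts on $\ttt$ by derivations, in such a way that
\begin{equation}\label{epsont}
\eps_k(t_{ij})=0\ ,\qquad \eps_k(x_A)=\ad(x_A)^k\,y_A\ .
\end{equation}
\end{prop}
\begin{proof}
We first define derivations $\tilde\eps_k$ satisfying $(\ref{epsont})$. Let $\tilde\eps_0$ send $x_i$ to $y_i$, and $y_i$ and $t_{ij}$ to zero. It preserves the relations.

For $k\geq4$ let $\tilde\eps_k=\delta+\ad(F)$, where $F=\sum_{i<j}F_{ij}$. We have
$$[F_{il}+F_{jl},t_{ij}]=\ad(x_l)^{k-2}[t_{il}+t_{jl},t_{ij}]=0\ ,$$
and $F_{lm}$ commutes with $t_{ij}$ when the indices are disjoint. Hence $[F,t_{ij}]=[F_{ij},t_{ij}]$, and $\tilde\eps_k(t_{ij})=0$. If $i\in A$ and $j\notin A$, then $\ad(x_A)$ and $\ad(x_i)$ agree on all the elements $\ad(x_i)^mt_{ij}$. Therefore, by $(\ref{sigma})$,
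$$\tilde\eps_k(x_A)=[F,x_A]=-\ad(x_A)^{k-1}\sigma_A=\ad(x_A)^ky_A\ .$$

Now let $\phi_i:\LL(a,b)\to\ttt$ send $a$ to $x_i$ and $b$ to $y_i$. We claim that $\tilde\eps_k\phi_i=\phi_i\eps_k$. This is clear for $k=0$, so let $k\geq4$. Both sides agree on $a$, and both kill $[a,b]$, by $(\ref{sigma})$. So $\tilde\eps_k(y_i)-\phi_i(\eps_kb)$ commutes with $x_i$. It lies in $\ff_i$, of which $x_i$ is a free generator, and so is a multiple of $x_i$. Since its weight is $k+1$, it vanishes, which proves the claim.

The images of the $\phi_i$ generate $\ttt$. Hence any Lie polynomial which vanishes on the $\eps_k$ vanishes on the $\tilde\eps_k$.
\end{proof}

\subsection{A Heisenberg module}
Let $\ttt$ act on $\NN$ by
$$x_i\mapsto\eta_i\ ,\qquad y_i\mapsto\lambda_i-\sum_{j\neq i}s_{ij}(\partial_i-\partial_j)\ ,\qquad t_{ij}\mapsto-s_{ij}\ .$$
The relations follow from $(\partial_i-\partial_j)\eta_l=\delta_{il}-\delta_{jl}$, which also holds when an index equals $1$. The same identity gives $[E,x_i]=y_i$ and $[E,y_i]=0$ as operators on $\NN$.

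The part of $\uu$ which preserves the weight is $\Q\eps_0$. So we can let $\uu$ act on $\NN$ by sending $\eps_0$ to $E$ and the other $\eps_k$ to zero. For $k\geq4$ the elements $\eps_k(x_i)$ and $\eps_k(y_i)$ have weight at least three, and therefore act on $\NN$ by zero. It follows that $\NN$ is a module over $\uu\ltimes\ttt$. In particular, \emph{$\uu$ acts on the homology $H_\bullet(\ttt;\NN)$}.

\section{The string operators via homology}

\subsection{Chains with poles}
Let $C=\Lambda^\bullet\ttt\otimes\NN$ be the Chevalley--Eilenberg complex. Its differential sends $g_1\wedge\cdots\wedge g_p\otimes m$ to
$$\sum_i(-1)^i\,g_1\wedge\cdots\widehat{g_i}\cdots\wedge g_p\otimes g_im+\sum_{i<j}(-1)^{i+j}[g_i,g_j]\wedge g_1\wedge\cdots\widehat{g_i}\cdots\widehat{g_j}\cdots\wedge g_p\otimes m\ .$$
We denote it by $\partial$. For $g\in\ttt$, acting diagonally on a chain $z$, we have Cartan's formula
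\begin{equation}\label{cartan}
\partial(g\wedge z)+g\wedge\partial z=-g\cdot z\ .
\end{equation}
Let $\xx\subset\ttt$ be the abelian subalgebra spanned by the $x_i$, and let $C^p\subset C$ be the span of the chains with at least $p$ factors in $\xx$. Then $\partial C^p\subset C^{p-1}$ and $C^n=0$. The next lemma is the reason for inverting the $\eta_j$.

\begin{lem}\label{lempoles}
$(1)$ If $\partial z\in C^1$, then there is a cycle congruent to $z$ modulo $C^2$.

$(2)$ Every cycle in $C^1+\partial C^1$ is a boundary.
\end{lem}
\begin{proof}
We have $C^p/C^{p+1}=\Lambda^p\xx\otimes W\otimes\NN$, where $W=\Lambda^\bullet(\ttt/\xx)$. By $(\ref{cartan})$, the maps $C^{p+1}/C^{p+2}\to C^p/C^{p+1}$ induced by $\partial$ form the Chevalley--Eilenberg complex of $\xx$ with coefficients in $W\otimes\NN$. Its homology is $\mathrm{Tor}_p^{U(\xx)}(W,\NN)$. This vanishes for $p\geq1$, since $\NN$ is a vector space over the fraction field of $U(\xx)=\Q[\eta_2,\ldots,\eta_n]$.

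Consequently, a cycle in $C^p$ with $p\geq1$ is congruent modulo $C^{p+1}$ to the boundary of an element of $C^{p+1}$. By iteration, a cycle in $C^1$ is the boundary of an element of $C^2$. Applying this to $\partial z$ gives $(1)$, and $(2)$ is immediate.
\end{proof}

\subsection{The cycle attached to a function on trees}
Fix an orientation of the lattice spanned by the vectors $\mathbf e_j-\mathbf e_i\in\mathbb Z^n$, and attach the vector $\mathbf e_j-\mathbf e_i$ to an edge $i\to j$. The edges $f_1,\ldots,f_{n-1}$ of a tree give a basis of this lattice. For $Z\in V_n\otimes\NN$, define
$$\kappa(Z)=\sum_\Gamma\det(f_1,\ldots,f_{n-1})\ t_{f_1}\wedge\cdots\wedge t_{f_{n-1}}\otimes Z(\Gamma)\ \in\ C\ .$$
The sum is over undirected spanning trees. Each term is independent of the order and the directions chosen for the edges.

\begin{lem}\label{lemkappa}
We have $\partial\kappa(Z)=\sum_S\kappa_S$, where $\kappa_S$ is a sum of terms indexed by forests with components $S$ and $S^c$. Moreover
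\begin{equation}\label{TS}
\sigma_S\wedge\kappa_S=\kappa(T_SZ)\ .
\end{equation}
\end{lem}
\begin{proof}
Consider first the terms of $\partial\kappa(Z)$ which involve a bracket. Disjoint edges commute. The terms coming from adjacent edges can be collected in threes, as in $(\ref{arnold})$. In each triple the three brackets are equal by $(\ref{fourT})$, and so are the three determinants. These terms therefore cancel by $(\ref{arnold})$.

The remaining terms delete one edge. Let $\Phi$ be a forest with components $S,S^c$ and ordered edges, and let $t_\Phi$ be the corresponding exterior product. The sign $e(\Phi)=\det(p\to q,\Phi)$ is the same for all $p\in S^c$ and $q\in S$. Since $t_{pq}$ acts by $-s_{pq}$, we obtain
$$\kappa_S=\sum_\Phi e(\Phi)\ t_\Phi\otimes\sum_{p\in S^c,\,q\in S}s_{pq}\,Z(\Phi,\,p\!\to\! q)\ .$$
Multiplying on the left by $\sigma_S$ gives $(\ref{TS})$.
\end{proof}

The element $x_S$ commutes with every $t_{ij}$ which occurs in $\kappa_S$. Hence
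\begin{equation}\label{xS}
x_S\cdot(\eta_S^m\kappa_S)=\eta_S^{m+1}\kappa_S\qquad\text{for all }m\in\mathbb Z\ .
\end{equation}
By $(\ref{cartan})$, the boundary of $x_S\wedge\eta_S^{-1}\kappa_S$ is congruent to $-\kappa_S$ modulo $C^1$. By lemma \ref{lempoles} there is a cycle
\begin{equation}\label{cycle}
z\ \equiv\ \kappa(Z)+\sum_Sx_S\wedge\eta_S^{-1}\kappa_S\pmod{C^2}\ .
\end{equation}
By the same lemma, all cycles congruent to $\kappa(Z)$ modulo $C^1+\partial C^1$ are homologous. We denote their class by $[Z]$. This defines a linear map
\begin{equation}\label{classmap}
V_n\otimes\NN\To H_{n-1}(\ttt;\NN)\ ,\qquad Z\mapsto[Z]\ .
\end{equation}

\subsection{Action of the derivations}

\begin{prop}\label{propintertwine}
For all $Z$ and $k$, we have $\eps_k[Z]=[r_n(\eps_k)Z]$.
\end{prop}
\begin{proof}
Apply $\eps_k$ to $(\ref{cycle})$. It maps $C^2$ to $C^1$ and kills the $t_{ij}$. By $(\ref{epsont})$,
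$$\eps_kz\ \equiv\ \delta_{k,0}\,\kappa(EZ)+\sum_S\big(\ad(x_S)^ky_S\big)\wedge\eta_S^{-1}\kappa_S\pmod{C^1}\ .$$
Now work modulo $C^1+\partial C^1$. By $(\ref{cartan})$, this subspace contains $x_S\cdot C$. Together with $(\ref{xS})$, this shows that for all $g\in\ttt$ and $m\in\mathbb Z$,
$$[x_S,g]\wedge\eta_S^m\kappa_S\ \equiv\ -g\wedge\eta_S^{m+1}\kappa_S\ .$$
Since $k$ is even, we deduce using $(\ref{sigma})$ that
$$\big(\ad(x_S)^ky_S\big)\wedge\eta_S^{-1}\kappa_S\ \equiv\ y_S\wedge\eta_S^{k-1}\kappa_S\ \equiv\ \sigma_S\wedge\eta_S^{k-2}\kappa_S\ .$$
By $(\ref{TS})$ and $(\ref{rdef})$, the cycle $\eps_kz$ is congruent to $\kappa(r_n(\eps_k)Z)$.
\end{proof}

\subsection{Proof of theorem \ref{thmrep}}

\begin{prop}\label{propinj}
The map $(\ref{classmap})$ is injective.
\end{prop}
\begin{proof}
Let $\mm$ be the ideal generated by $c$, the $s_{ij}$ and the $\lambda_j$. Suppose that $Z\neq0$, and choose $p$ maximal such that $Z$ takes values in $\mm^p\NN$. The construction of $[Z]$ can be carried out in the $\ttt$-submodule $\mm^p\NN$. By $(\ref{cd})$, the map
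$$H_{n-1}(\ttt;\mm^p\NN)\To H_{n-1}(\ttt;\NN)$$
is injective. So it suffices to show that the image of $[Z]$ in $H_{n-1}(\ttt;\mm^p\NN/\mm^{p+1}\NN)$ is non-zero.

The latter module is a direct sum of copies of $K=\Q(\eta_2,\ldots,\eta_n)$. On these $\ttt$ acts through the character $\chi$ with $\chi(x_i)=\eta_i$ and $\chi(y_i)=0$. For every tree $\Gamma$ we shall construct a $K$-valued $(n-1)$-form $\omega_\Gamma$ on $\ttt$ which vanishes on boundaries and on $C^1$, and which extracts a non-zero multiple of $Z(\Gamma)$ from $\kappa(Z)$. This will prove the proposition.

For an edge $f=(i\to j)$ of $\Gamma$, let $\pi_f:\ttt\to\LL(a,b)$ send $(x_i,y_i)$ to $(a,b)$, $(x_j,y_j)$ to $(-a,-b)$, and the other $x_l,y_l$ to zero. Let $u_f\neq0$ be the sum of the $\eta_l$ over the component of $\Gamma\setminus f$ containing $i$. Let $\chi_f$ be the pull-back under $\pi_f$ of the character $a\mapsto u_f$, $b\mapsto0$. Summing over the edges at each vertex gives $\sum_f\chi_f=\chi$.

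Let $\omega_f$ be the pull-back of the linear form on $\LL(a,b)$ which sends $\ad(a)^mb$ to $(-u_f)^m$, and kills $a$ and all terms of degree at least two in $b$. If $d$ denotes the differential on cochains with trivial coefficients, then $d\omega_f=\chi_f\wedge\omega_f$. Hence $\omega_\Gamma=\bigwedge_f\omega_f$ satisfies $d\omega_\Gamma=\chi\wedge\omega_\Gamma$, which says that it vanishes on boundaries. It vanishes on $C^1$ because $\omega_f(\xx)=0$. Finally, $\omega_f(t_f)=u_f$, and $\omega_f$ kills the other $t_{lm}$. So its value on $\kappa(Z)$ is $\pm Z(\Gamma)\prod_fu_f$.
\end{proof}

Now let $P$ be a Lie polynomial which vanishes on the derivations $\eps_k$. It acts by zero on $H_{n-1}(\ttt;\NN)$, since this is a $\uu$-module. By propositions \ref{propintertwine} and \ref{propinj}, it vanishes on the operators $r_n(\eps_k)$. This is an identity between matrices of differential operators whose coefficients are polynomial in $s_{ij}$, $\lambda_j$ and $c$. It therefore holds for all their values, which proves theorem \ref{thmrep}.

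\section{Faithfulness via commutative power series}

Until \S\ref{sectproof} we specialise to
\begin{equation}\label{special}
\lambda_j=c=0\ ,\qquad s_{ij}=0\ \text{ for }i,j\geq2\ ,
\end{equation}
and write $s_j=s_{1j}$. Thus $T_S$ cuts off the branch $S$ and re-attaches it to the vertex $1$. For $I\subset\{2,3,\ldots\}$ finite, let $V_I$ and $r_I$ denote the space and the representation attached to the set of vertices $\{1\}\cup I$. The operators $r_I(U_d)$ are homogeneous of degree $d$ in the $s_j$, $j\in I$.

\subsection{Tensor products}

\begin{lem}\label{lemtensor}
Let $I=I_1\sqcup\cdots\sqcup I_p$, and let $\Delta^{(p)}:U\to U^{\otimes p}$ be the iterated coproduct. If $r_I(P)=0$, then $(r_{I_1}\otimes\cdots\otimes r_{I_p})(\Delta^{(p)}P)=0$. In particular, $r_J(P)=0$ for all $J\subset I$.
\end{lem}
\begin{proof}
Restrict $Z\in V_I$ to the trees obtained by gluing trees on the sets $\{1\}\cup I_m$ at the vertex $1$. This defines a map $V_I\to\bigotimes_mV_{I_m}$. By $(\ref{linext})$, it is given in coordinates by the values $Z(1(w_1\sha\cdots\sha w_p))$, where $w_m$ is an ordering of $I_m$, so it is surjective.

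Cutting a branch from such a tree and re-attaching it to $1$ gives a tree of the same kind. Also $L=\frac12\sum s_j\partial_j^2$ is the sum of the corresponding operators for the $I_m$. So the map intertwines $r_I$ with the tensor product of the $r_{I_m}$. For the last statement, take $I_1=J$ and $I_2=I\setminus J$, and set $s_j=0$ for $j\in I_2$.
\end{proof}

\subsection{Group-like elements}
Fix $I$. For $J\subset I$, let $\Aa_J$ be the span, over the field $\Q(\eta_j,s_j:j\in J)$, of the words in letters $e_j$ in which each $j\in J$ occurs exactly once and no other letter occurs. Then $\Aa=\bigoplus_J\Aa_J$ is a $\Q$-algebra under concatenation, if we declare words with a repeated letter to be zero. Let $\nn\subset\Aa$ be the nilpotent Lie algebra spanned by the Lie polynomials in the $\Aa_J$, $J\neq\emptyset$. Define operators on $\Aa$ which act on $\Aa_J$ by
$$\alpha=\sum_{j\in J}\eta_j\ ,\qquad\beta=-\sum_{j\in J}s_j\partial_j\ ,\qquad\nu=\sum_{j\in J}s_j\ ,\qquad L=\frac12\sum_{j\in J}s_j\partial_j^2\ .$$
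All four are derivations, because the factors of a non-zero product depend on disjoint sets of variables. They preserve $\nn$, on which $\alpha$ and $\nu$ are invertible. We have $[\alpha,\beta]=\nu$ and $[L,\alpha]=-\beta$, and the other commutators vanish.

Identifying $Z$ with $\sum_wZ(1w)\,w$, we let $U$ act on $\Aa_J$ through $r_J$, and on $\Aa_\emptyset$ through the counit. Denote the resulting action on $\Aa$ by $Q$. In the next two lemmas we allow extension of scalars to any commutative $\Q$-algebra $R$.

\begin{lem}\label{lemgrouplike}
Let $g\in\exp(\nn)$, and put $\theta=g^{-1}\nu(g)\in\nn$. Then
$$Q(\eps_k)\,g=g\cdot\alpha^{k-2}(\theta)-\delta_{k,0}\,L(g)\ .$$
\end{lem}
\begin{proof}
Write $\langle g,w\rangle$ for the coefficient of $w$ in $g$, and $\bar u$ for the reverse of a word $u$. Let $w=w'w''$, where $w''$ is an ordering of $S$. By $(\ref{linext})$, the coefficient of $w$ in $T_Sg$ is
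$$\sum_{w''=ujv}(-1)^{|u|}s_j\,\big\langle g,\ w'\sha j(\bar u\sha v)\big\rangle=\langle g,w'\rangle\sum_{w''=ujv}(-1)^{|u|}s_j\,\big\langle g,\ j(\bar u\sha v)\big\rangle\ ,$$
since $g$ is group-like. We must show that the last sum is $\langle\theta,w''\rangle$.

Write $\nu=\sum s_j\nu_j$, where $\nu_j$ is the derivation which projects onto the words containing $j$. The Lie element $\ell=g^{-1}\nu_j(g)$ has the same coefficients as $g$ on words beginning with $j$. Like any Lie element, it satisfies $\langle\ell,ujv\rangle=(-1)^{|u|}\langle\ell,j(\bar u\sha v)\rangle$. Multiply by $s_j$ and sum over $j$.
\end{proof}

We regard elements of $\Aa$ as operators on $\Aa$ by left multiplication, so that $[\alpha,\xi]=\alpha(\xi)$. For $g$ and $\theta$ as above, define a homomorphism $\rho_g$ from $\LL(a,b)$ to the Lie algebra of operators on $\Aa$ by
$$\rho_g(a)=g\,\alpha\,g^{-1}\ ,\qquad\rho_g(b)=g\,\big(\beta+\alpha^{-1}(\theta)\big)\,g^{-1}\ .$$
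Since $\nu+\theta=g^{-1}\nu g$, it satisfies
\begin{equation}\label{rhoconditions}
\rho(a)\in\alpha+\nn\ ,\qquad\rho(b)\in\beta+\nn\ ,\qquad\rho([a,b])=\nu\ .
\end{equation}
A homomorphism $\rho$ satisfying $(\ref{rhoconditions})$ is determined by $\rho(a)$, because $\ad\,\rho(a)$ is invertible on $\nn$.

\begin{lem}\label{lemflow}
Let $h\in R$ satisfy $h^2=0$, and put $\Lambda=1-h\,\delta_{k,0}\,\ad(L)$. If $g\in\exp(\nn)$, then $g'=(1+h\,Q(\eps_k))\,g$ lies in $\exp(\nn)$, and
$$\rho_{g'}=\Lambda\circ\rho_g\circ(1+h\,\eps_k)^{-1}\ .$$
\end{lem}
\begin{proof}
By lemma \ref{lemgrouplike}, $g'=\Lambda(g)\,(1+h\,\alpha^{k-2}(\theta))$, which lies in $\exp(\nn)$. Since $\Lambda^{-1}(\alpha)=\alpha-h\,\delta_{k,0}\,\beta$, we obtain
$$g'\alpha\,g'^{-1}=\Lambda\Big(g\,\big(\alpha-h\,\delta_{k,0}\,\beta-h\,\alpha^{k-1}(\theta)\big)\,g^{-1}\Big)\ .$$
For $k=0$, and for $k\geq4$, we have $\delta_{k,0}\,\beta+\alpha^{k-1}(\theta)=\ad(\alpha)^k(\beta+\alpha^{-1}(\theta))$. So the two sides of the required identity agree on $a$. The right-hand side also satisfies the other conditions in $(\ref{rhoconditions})$. Indeed, $\eps_k$ kills $[a,b]$, the element $\rho_g(\eps_kb)$ lies in $\nn$, and $\Lambda$ fixes $\beta$ and $\nu$. The two sides are therefore equal.
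\end{proof}

\subsection{Lie elements}

\begin{prop}\label{propLie}
If $|I|\geq d$, then $r_I$ is injective on $\uu_d$.
\end{prop}
\begin{proof}
By lemma \ref{lemtensor} we may assume that $I=\{2,\ldots,d+1\}$. For $d=1$ the result is clear from $(\ref{rdef})$. Let $d\geq2$, and let $D\in\uu_d$ satisfy $r_I(D)=0$. By lemma \ref{lemtensor}, $Q(D)=0$.

Write $D$ as a Lie polynomial in the $\eps_k$. Let $R=\Q[h_1,\ldots,h_d]/(h_1^2,\ldots,h_d^2)$ and $h=h_1\cdots h_d$. If $h'^2=h''^2=0$, then the group commutator of $1+h'X$ and $1+h''Y$ is $1+h'h''[X,Y]$. Hence there is a product of iterated commutators of elements $1+q\,h_iX_k$, with $q\in\Q$, which equals $1+h\,D(X)$ for every choice of operators $X_k$. Use this for $X_k=Q(\eps_k)$, for $X_k=\eps_k$, and for $X_k=-\delta_{k,0}\,\ad(L)$. In the last case $D(X)=0$, since $d\geq2$. Repeated application of lemma \ref{lemflow} gives
$$\rho_{(1+hQ(D))g}=\rho_g\circ(1-hD)\ .$$
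Since $Q(D)=0$, it follows that $\rho_g(Da)=0$ for all $g\in\exp(\nn)$.

As $\nu$ is invertible on $\nn$, the map $g\mapsto g^{-1}\nu(g)$ is a bijection from $\exp(\nn)$ to $\nn$, by induction on the length of words. Choose $g$ such that $\alpha^{-1}(\theta)=e$, where $e=\sum_{j\in I}e_j$. Then $Da$ vanishes when we substitute $a=\alpha$ and $b=\beta+e$.

Now $Da$ has degree $d=|I|$ in $b$. In the component of the result which lies in $\Aa_I$, every $b$ must be replaced by $e$. There is a unique expression
$$Da=\sum c_{m_1,\ldots,m_d}\,\big(\ad(a)^{m_1}b\big)\cdots\big(\ad(a)^{m_d}b\big)$$
in the free associative algebra, and the coefficient of $e_2\cdots e_{d+1}$ after substitution is
$$\sum c_{m_1,\ldots,m_d}\,\eta_2^{m_1}\cdots\eta_{d+1}^{m_d}\ .$$
Up to a linear change of variables, this is the commutative power series of $Da$ \cite{Ec,Br}. Its vanishing means that $Da=0$. Then $[a,Db]=0$ by $(\ref{epsdef})$. Since $Db$ has positive degree in $b$, it also vanishes, and $D=0$.
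\end{proof}

\subsection{Proof of theorem \ref{thmfaithful}}\label{sectproof}
Let $n\geq d+1$, and let $P\in U_d$ be in the kernel of the open or closed string representation. Then it is in the kernel of $r_n$ with $\lambda_j=c=0$. For closed strings, set $\bar\eta_j=0$. For open strings, $r_n(P)$ is a polynomial in the transcendental number $\zeta(2)$ with coefficients defined over $\Q$, and we take its constant term. We may then impose $(\ref{special})$, and by lemma \ref{lemtensor} we have $r_I(P)=0$ for a set $I$ with $d$ elements.

Suppose that $P\neq0$, and let $p\geq1$ be its degree for the Poincar\'e--Birkhoff--Witt filtration. The part of $\Delta^{(p)}P$ which has positive degree in every factor is the symmetrisation of the symbol of $P$. It is a non-zero element of $\uu^{\otimes p}$. Choose $d_1+\cdots+d_p=d$ such that its component $P'$ in $\uu_{d_1}\otimes\cdots\otimes\uu_{d_p}$ is non-zero, and write $I=I_1\sqcup\cdots\sqcup I_p$ with $|I_m|=d_m$.

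By lemma \ref{lemtensor}, $\bigotimes r_{I_m}$ kills $\Delta^{(p)}P$. Take the terms which have degree $d_m$ in the variables $s_j$, $j\in I_m$, for every $m$. This shows that $\bigotimes r_{I_m}$ kills $P'$. But each $r_{I_m}$ is injective on $\uu_{d_m}$ by proposition \ref{propLie}, and these operators involve disjoint sets of variables. So $P'=0$, a contradiction.

Conversely, let $n\leq d$, and let $w$ be a large even integer. The products $\eps_{k_1}\cdots\eps_{k_d}$ with $4\leq k_1\leq\cdots\leq k_d$ and $\sum k_i=w$ are linearly independent in $U_d$. Their number grows like a positive multiple of $w^{d-1}$. Their images under $r_n$ are matrices of fixed size, whose entries are homogeneous polynomials of degree $d$ in the $s_{ij}$ and of degree $w-2d$ in $\eta_2,\ldots,\eta_n$. These lie in a space of dimension $O(w^{n-2})$. Hence $r_n$ is not injective on $U_d$. This completes the proof.

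\subsection{Iterated Eisenstein integrals}
Let $\gamma(k_1,\ldots,k_d)$ be the iterated integral of the forms $(1-k_i)\,G_{k_i}(\tau)\,d\tau/2\pi i$, regularised at the cusp and ordered so that
$$\mathcal I=\sum_{d\geq0}\mathcal I_d\ ,\qquad\mathcal I_d=\sum_{k_1,\ldots,k_d}\gamma(k_1,\ldots,k_d)\ \eps_{k_1}\cdots\eps_{k_d}$$
satisfies $2\pi i\,\partial_\tau\mathcal I=\sum(1-k)G_k\,\eps_k\,\mathcal I$. Let $\mathcal E_d$ be the $\Q$-span of the coefficients of $\mathcal I_d$ in a basis of $U_d$ which is homogeneous for the weight. Up to normalisation, these are the iterated integrals from which elliptic multiple zeta values are built \cite{BMS,LMS}.

Take $\lambda_j=c=0$. Then $r_n(\mathcal I)$ is the solution operator of $(\ref{ode})$, apart from a scalar exponential factor coming from $c$. Its term of order $d$ in the Mandelstam variables is $r_n(\mathcal I_d)$. Let $\mathcal E_{d,n}$ be the $\Q$-span of the coefficients of this term, expanded in a basis of the matrix differential operators defined over $\Q$ which is homogeneous in the $\eta_j$.

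\begin{cor}\label{coriter}
We have $\mathcal E_{d,n}\subset\mathcal E_d$ for all $n$, with equality if and only if $n\geq d+1$.
\end{cor}
\begin{proof}
The functions $\gamma(k_1,\ldots,k_d)$ are linearly independent \cite{LMS}. So $\mathcal E_d$ is the graded dual of $U_d$, and by theorem \ref{thmrep}, $\mathcal E_{d,n}$ is the graded dual of its quotient $r_n(U_d)$. Apply theorem \ref{thmfaithful}.
\end{proof}

\begin{rem}
Theorem \ref{thmrep} remains true if one imposes momentum conservation on the $s_{ij}$. Theorem \ref{thmfaithful} and corollary \ref{coriter} concern independent $s_{ij}$, as in the generating series of \cite{MS2,GKS2}. The corollary is a statement about the solution operator, before it is applied to an initial value at the cusp.
\end{rem}

\end{document}
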